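# The Hodge conjecture and an exact Noether–Lefschetz theorem for very general toric complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Hodge classes on a very general complete intersection of ample Cartier divisors in any projective simplicial toric variety. We prove the Hodge conjecture for these complete intersections, in all degrees, when the ambient variety is smooth or is a weighted projective space. We also prove it in every projective simplicial toric variety when the divisors are multiples $r_iL$, $r_i\ge2$, of an ample Cartier divisor $L$. These statements need neither the Oda hypothesis nor the nefness hypothesis of Bruzzo–Grassi and Bruzzo–Montoya.

## 1. Introduction

We work over $\mathbb C$, with rational (co)homology. Let $P$ be a projective simplicial toric variety of dimension $d$, with character lattice $M$. Let $L_1,\dots,L_s$, $s<d$, be ample line bundles with lattice polytopes $\Delta_1,\dots,\Delta_s$. For general sections $f_i$ of $L_i$, the variety
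$$X=\{f_1=\dots=f_s=0\}$$
is a quasi-smooth intersection, hence a projective orbifold. "Very general" means outside a countable union of proper subvarieties of $\prod H^0(L_i)$.

The cohomology of $P$ is algebraic. By the weak and hard Lefschetz theorems, so is that of $X$ outside the middle degree (see [BC, Ma]). The Hodge conjecture therefore holds if $\dim X$ is odd. From now on $\dim X=2p\ge2$. Then
$$H^{2p}(X)=H^{2p}(P)\oplus V,$$
where $V$ is the kernel of the Gysin map to $H^{2p+2s}(P)$. The Hodge conjecture for $X$ says that the Hodge classes in $V$ are algebraic.

### Previous results

The variety $P$ is *Oda* if $H^0(L)\otimes H^0(N)\to H^0(L\otimes N)$ is surjective for all line bundles $L$ ample and $N$ nef. For very general $X$, the space $V$ was known to contain no nonzero Hodge class in these cases:

- $P$ is Oda, $s=1$ and $K_P+pL_1$ is nef (Bruzzo–Grassi [BG]). More generally, they obtain this when a certain multiplication map in the Jacobian ring is surjective.
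- $P$ is Oda and $K_P+\sum L_i$ is nef (Bruzzo–Montoya [BM, Theorem 2.5 and Corollary 2.7]).
- $d=3$, $s=1$ and $K_P+L_1$ is globally generated (Ravindra–Srinivas [RS]).
- $P$ is smooth and $V$ is not purely of type $(p,p)$ (Lefschetz's monodromy argument, see [D]).

These results say nothing about algebraicity when $V$ does contain Hodge classes. Montoya [Mo] transfers the Hodge conjecture from $X$ to its Cayley hypersurface, which gives further cases starting from $\dim X\le3$. The recent preprint [O] on CM abelian varieties covers hypersurfaces of Fermat type. We do not use it.

### New results

Put $k=p+s-1$.

**Theorem A.** *A very general $X$ satisfies the Hodge conjecture in each of the following cases.*

**(a)** *$P$ is smooth. More generally, $P$ has a torus-fixed point such that the $d$ invariant curves through it lie in the smooth locus.*

**(b)** *$P$ is a weighted projective space.*

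**(c)** *$P$ is arbitrary, and $L_i=L^{\otimes r_i}$ for an ample line bundle $L$ and integers $r_i\ge2$.*

**(d)** *$P$ is arbitrary, some $L_i$ is very ample, and $H^0(K_P+\sum j_iL_i)\neq0$ for some positive integers $j_i$ with $\sum j_i\le k$.*

In (a) and (b) the ample bundles $L_i$ are unrestricted. Part (d) alone contains the theorems of [BG] and [BM] on Oda varieties: there ample bundles are very ample, and a nef line bundle on a complete toric variety has a nonzero section.

The first step is an exact description of the Hodge classes. Set
$$\widetilde M=M\oplus\mathbb Z^s,\qquad A=\bigcup_i(\Delta_i\cap M)\times\{\mathbf e_i\},\qquad \Lambda=\mathbb ZA,\qquad Q=\widetilde M/\Lambda .$$
The group $Q$ is finite. It is zero if the differences of lattice points of some $\Delta_i$ generate $M$, for instance if some $L_i$ is very ample.

Grade $\widetilde M$ by $\deg(m,j)=\sum j_i$. Let $C$ be the cone spanned by $A$, and $C^\circ$ its set of interior lattice points. Thus $(m,j)\in C^\circ$ when all $j_i>0$ and $m$ is interior to $\sum j_i\Delta_i$. For fixed $j$, these points index a basis of $H^0(K_P+\sum j_iL_i)$.

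The group $G=\operatorname{Hom}(Q,\mathbb C^*)$ acts on $P$ through the torus and preserves $X$. Hence
$$V=\bigoplus_S V_S,$$
where $S$ runs over the cyclic subgroups of $Q$, including $0$, and $V_S\otimes\mathbb C$ is the sum of the eigenspaces for the generators of $S$. Call $S$ *exceptional* if no generator of $S$ is represented by a point $u\in C^\circ$ with $\deg u\le k$.

**Theorem B.** *For every projective simplicial $P$, all ample line bundles $L_i$, and very general $X$,*
$$V\cap H^{p,p}(X)=\bigoplus_{S\ \mathrm{exceptional}}V_S .$$

**Corollary C.** *Let $X$ be very general.*

1. *Suppose $Q=0$. If $H^0(K_P+\sum j_iL_i)\ne0$ for some positive $j_i$ with $\sum j_i\le k$, then $V$ has no nonzero Hodge class. Otherwise $V$ consists of Hodge classes.*
2. *In case (c), $V$ has no nonzero Hodge class, except possibly when $(r_i)=(2)$, when $(r_i)=(2,2)$, or when $(r_i)=(3)$ and $p=1$.*

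The exceptions in (2) are exactly the classical ones for projective space.

*Remark.* In [BG, BM], "nef" must be read as "nef line bundle", as in the definition of an Oda variety. Take $P=(\mathbb P^1)^3/\pm1$, so that $M\subset\mathbb Z^3$ consists of the vectors with even coordinate sum. Nef line bundles correspond to boxes with even sides. When an ample box is added to a nef box, every lattice point of the sum splits with all coordinates of the second summand even, so $P$ is Oda. For $\Delta_1=[0,2]^3$, the divisor $K_P+L_1$ is numerically trivial. But $X$ is an Enriques surface of Picard number $10$, while $P$ has Picard number $3$.

We do not prove the Hodge conjecture for every simplicial $P$ in every degree. Outside cases (a)–(d), Theorem B identifies exactly which classes remain.

## 2. The Cayley trick

We use the standard construction [Ma]. Let $\pi:\widehat P\to P$ be the projective bundle with $\pi_*\mathcal O(1)=\bigoplus L_i$. It is a projective simplicial toric variety of dimension
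$$n=d+s-1=2k+1 .$$
The bundle $\mathcal O(1)$ is ample. Its polytope is $\Delta=\operatorname{conv}A$, whose set of lattice points is $A$. The tuple $(f_i)$ is a section $f=\sum_{a\in A}c_ax^a$ of $\mathcal O(1)$.

Let $Y\subset\widehat P$ be the zero locus of $f$, let $U=\widehat P\setminus Y$, and let $Z$ be the intersection of $Y$ with the open torus. The group $G$ acts on all three.

**Lemma 1.** *Let $f$ be general.*

1. *$H^n(U)$ is pure of weight $2k+2$, and is $G$-equivariantly isomorphic to a Tate twist of $V$.*
2. *If $Y$ satisfies the Hodge conjecture, so does $X$.*

*Proof.* Since $P$ has no odd homology, $V\cong H^{BM}_{2p+1}(P\setminus X)$ up to twist. The map $U\to P\setminus X$ is an $\mathbb A^{s-1}$-bundle. Pullback and Poincaré duality give (1).

For (2), let $\iota:\pi^{-1}(X)\to Y$ be the inclusion. It is a regular embedding of codimension $s-1$, with normal bundle $\ker(\pi^*\bigoplus L_i\to\mathcal O(1))$. The top Chern class of this bundle has degree $(-1)^{s-1}$ on the fibres of $\pi$. By the self-intersection formula,
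$$\pi_*\iota^*\iota_*\pi^*\alpha=(-1)^{s-1}\alpha\qquad(\alpha\in H_{2p}(X)).$$
If $\alpha$ is a Hodge class, then $\iota_*\pi^*\alpha$ is a Hodge class on $Y$, hence algebraic. The maps $\iota^*$ and $\pi_*$ preserve algebraic classes [F, Chapter 19]. ∎

## 3. Proof of Theorem B

Let $\Omega$ be a nonzero invariant $n$-form on the torus of $\widehat P$. For $u\in C^\circ$ put
$$\omega_u=\frac{x^u}{f^{\deg u}}\,\Omega .$$
We use the theorem of Batyrev and Cox on the pole order filtration [BC, §§9–10]:

> If $Y$ is quasi-smooth, the $\omega_u$ are regular forms on the orbifold $U$, and their classes span $H^n(U,\mathbb C)$. The classes with $\deg u\le j$ span $F^{n+1-j}H^n(U,\mathbb C)$.

In particular, $F^{k+2}$ is spanned by the classes with $\deg u\le k$. An element $g\in G$ multiplies $\omega_u$ by $g(u)$. So the eigenspace $H_\chi\subset H^n(U,\mathbb C)$ for $\chi\in Q$ is spanned by the classes with $u\in\chi$.

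Fix an $n$-cycle $\Gamma$ in $U$. For $c=(c_a)$ in a small ball around the given coefficients, the periods $\varphi_u(c)=\int_\Gamma\omega_u$ are defined and holomorphic. They satisfy
$$\frac{\partial\varphi_u}{\partial c_a}=-\deg(u)\,\varphi_{u+a},\tag{1}$$
$$\ell(u)\,\varphi_u=\deg(u)\sum_{a\in A}c_a\,\ell(a)\,\varphi_{u+a}\tag{2}$$
for every linear form $\ell$ on $\widetilde M$.

Relation (1) is differentiation under the integral. For (2), the derivation $x^u\mapsto\ell(u)x^u$ defines a vector field on $\widehat P$. The Lie derivative of $\omega_u$ along it is
$$\ell(u)\omega_u-\deg(u)\sum_a c_a\ell(a)\omega_{u+a},$$
which is exact on $U$ by Cartan's formula. These are the familiar relations of $A$-hypergeometric theory [GKZ, Ba].

The next lemma replaces the surjectivity of multiplication used in [BG, BM].

**Lemma 2.** *If $\varphi_{u_0}\equiv0$ for one $u_0\in C^\circ$, then $\varphi_u\equiv0$ for all $u\in C^\circ\cap(u_0+\Lambda)$.*

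*Proof.* By (1), $\varphi_w\equiv0$ for all $w\in u_0+\mathbb NA$.

Every element of $\Lambda\cap C$ is the sum of an element of $\mathbb NA$ and an element of the finite set $\Lambda\cap\sum_a[0,1]a$. Hence
$$N\sum_a a+(\Lambda\cap C)\subset\mathbb NA$$
for large $N$. Let $\ell_1,\dots,\ell_t$ be primitive integral linear forms, nonnegative on $C$, that define its facets. It follows that there is an integer $R>0$ with this property: every $w\in u_0+\Lambda$ with all $\ell_i(w)\ge R$ lies in $u_0+\mathbb NA$.

Now let $u\in C^\circ\cap(u_0+\Lambda)$. Since $\ell_i(u)>0$, relation (2) expresses $\varphi_u$ through periods $\varphi_{u+a}$ with $\ell_i(a)\ge1$. The points $u+a$ are again in $C^\circ\cap(u_0+\Lambda)$, and no $\ell_j$ has decreased. Repeat this $R$ times for each $i$. We obtain $\varphi_u$ as a combination, with coefficients polynomial in $c$, of periods $\varphi_w$ with $w\in u_0+\mathbb NA$. These vanish. ∎

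*Proof of Theorem B.* Write $H=H^n(U)=\bigoplus H_S$. If $S$ is exceptional, then $F^{k+2}H_S=0$. Since the weight is $2k+2$, the space $H_S$ consists of Hodge classes, and so does $V_S$.

Conversely, the intersection form on $V$ is nondegenerate and $G$-invariant. It pairs each $V_S$ with itself. By Lemma 1, a Hodge class $\gamma\in V$ therefore gives a rational class $\Gamma\in H_n(U)=H^\vee$ that annihilates $F^{k+2}H$. The $S$-component of $\gamma$ is zero exactly when $\Gamma$ annihilates $H_S$.

Over a dense open set of parameters, the spaces $H$ form a polarizable variation of Hodge structure. By the algebraicity of Hodge loci [CDK], every Hodge class at a very general point stays Hodge under flat transport to all nearby points. Thus $\varphi_u\equiv0$ whenever $\deg u\le k$.

If $S$ is not exceptional, some generator $\chi$ of $S$ contains such a point $u$. By Lemma 2, $\Gamma$ annihilates $H_\chi$. Since $\Gamma$ is rational, it also annihilates the Galois conjugates of $H_\chi$, whose sum is $H_S\otimes\mathbb C$. ∎

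Corollary C(1) is the case $Q=0$, and it implies Theorem A(d).

*Proof of Corollary C(2).* Let $\Delta_0$ be the polytope of $L$. Choose a $d$-dimensional lattice simplex $\sigma\subset\Delta_0$ whose only lattice points are its vertices. Translate so that these are $0,v_1,\dots,v_d$, and take $\Delta_i=r_i\Delta_0$. Then $Q=M/\Lambda_0$, where $\Lambda_0$ is generated by the lattice points of the $\Delta_i$. The class of $(m,j)$ is that of $m$, and $\Lambda_0$ contains all lattice points of $\Delta_0$.

Choose positive $j_i$ with $\sum j_i=k$, and put $E=\sum j_ir_i$. Then
$$E\ge2k=d+s-2\ge d-1 .$$

Let $\chi\ne0$. Represent $-\chi$ by $\sum\alpha_iv_i\in M$ with $0\le\alpha_i<1$. This point is not a vertex of $\sigma$, so it is not in $\sigma$, and $\sum\alpha_i>1$. Hence $\sum(1-\alpha_i)v_i$ represents $\chi$ and is interior to $E\sigma$. So only $S=0$ can be exceptional.

If $E\ge d+1$, the point $\sum v_i$ is interior to $E\sigma$, so $S=0$ is not exceptional either. The inequality $E\le d$ holds only in the three listed cases. ∎

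Call a lattice polytope *hollow* if it has no interior lattice point. When $Q=0$, it remains to prove the Hodge conjecture under the assumption that $k\Delta$ is hollow.

## 4. Producing algebraic cycles

We use Jannsen's homological form of the Hodge conjecture [J, §7]. For a quasi-projective variety $B$, possibly singular or reducible, let
$$h_j(B)=W_{-j}H_j^{BM}(B).$$
This is a polarizable pure Hodge structure. Say that $B$ *has* (H) if, for each $i$, the Hodge classes in $h_{2i}(B)$ are classes of algebraic cycles. For projective orbifolds this is the usual conjecture.

Hodge classes lift along surjections of polarizable Hodge structures. This gives the following standard rules.

- **(H1)** For $B'\subset B$ closed, $h_j(B')\to h_j(B)\to h_j(B\setminus B')\to0$ is exact. So (H) passes to open subsets, and $B$ has (H) if $B'$ and $B\setminus B'$ do.
- **(H2)** A proper surjection $B'\to B$ is surjective on $h_j$. So $B$ has (H) if $B'$ does.
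- **(H3)** Varieties of dimension at most $3$ have (H). This follows from the smooth projective case, resolution of singularities, (H1) and (H2).
- **(H4)** For a Zariski locally trivial fibration $B'\to B$ with fibre an affine space, pullback is an isomorphism on Borel–Moore homology. So $B'$ has (H) if $B$ does.

**Lemma 3.** *If $f$ is general and $Z$ has (H), then $X$ satisfies the Hodge conjecture.*

*Proof.* The set $Y\setminus Z$ is the union of the intersections of $Y$ with the toric divisors. Each is an ample quasi-smooth hypersurface of odd dimension in a simplicial toric variety, so it has (H). Apply (H2), (H1) and Lemma 1(2). ∎

The next lemma includes the well-known treatment of quadric fibrations over a small base; compare [Vi].

**Lemma 4.** *Let $g$ be a general linear combination of a finite set of monomials. Suppose that*
$$g=\sum_{i=1}^a x_i\,g_i(y_1,\dots,y_b)+g_0(y_1,\dots,y_b,z_1,\dots,z_c),$$
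*where $g_1,\dots,g_a\ne0$, and negative exponents are allowed only in $y$. Assume that either $b<a$, or $b-a\le3$ and $g_0$ has degree at most $2$ in $z$. Then the zero locus of $g$ in the torus has (H).*

*Proof.* By (H1), it suffices to treat the zero locus $W$ in $\mathbb A^a\times\mathbb G_m^b\times\mathbb A^c$. Put
$$B=\{g_1=\dots=g_a=0\}\subset\mathbb G_m^b .$$
The $g_i$ are independent general members of base point free systems. So $\dim B\le b-a$, and $B$ is empty if $b<a$.

Where $g_i\ne0$, we can solve for $x_i$. Thus $W$ is a locally trivial affine space fibration over $\mathbb G_m^b\setminus B$, and this part has (H). This settles the case $b<a$.

The part over $B$ is $\mathbb A^a\times W'$, where $W'=\{g_0=0\}\subset B\times\mathbb A^c$. We show that such a $W'$ has (H) over any base $B$ of dimension at most $3$.

By Noetherian induction, (H1) and (H2), we may replace $B$ by a finite cover of a nonempty open subset. Homogenize $g_0$ to a quadratic form in $c+1$ variables. After such a replacement, this form is equivalent to a constant one. Then $W'$ is open in the product of $B$ with a projective quadric, possibly singular, or with a projective space. This product is stratified by varieties $B\times\mathbb A^j$. Apply (H3), (H4) and (H1). ∎

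For a full-dimensional lattice polytope $\Theta\subset\mathbb R^n$, let $Z_\Theta$ denote the general hypersurface in $\mathbb G_m^n$ with Newton polytope $\Theta$. As before, $n=2k+1\ge3$.

**Lemma 5.** *Suppose $\Theta\subset\{m\in\mathbb R_{\ge0}^n:\sum q_im_i\le1\}$, where $q_i\ge0$ and $\sum q_i\ge k$. Then $Z_\Theta$ has (H).*

*Proof.* Give the $i$-th variable weight $q_i$. Every variable occurs in the equation, so $q_i\le1$.

For $0\le t<\frac12$, call the variables of weight $\le t$ the $y$'s, those of weight $\ge1-t$ the $x$'s, and the others the $z$'s. If a monomial of the equation is divisible by $x_i$, the quotient has weight at most $t$, so it involves only $y$'s. Thus the equation has the shape in Lemma 4.

Let $D(t)$ be the number of $y$'s minus the number of $x$'s. Then
$$\int_0^{1/2}D(t)\,dt=\sum_{i=1}^n\left(\tfrac12-q_i\right)\le\tfrac12 .$$

If $D(t)<0$ for some $t$, Lemma 4 applies. Otherwise $D(t)\le3$ for some $t\in[\frac13,\frac12)$, since if not the integral would be at least $\frac46$. For this $t$ the $z$'s have weight greater than $\frac13$. So the equation has degree at most $2$ in them, and Lemma 4 applies again. ∎

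**Lemma 6.** *Suppose that $\Theta\subset\mathbb R_{\ge0}^n$ and $k\Theta$ is hollow. Suppose also that, for every $i$, the set $\{1,\dots,n\}\setminus\{i\}$ can be split into $k$ pairs $\{j,l\}$ with $\mathbf e_j+\mathbf e_l\in\Theta$. Then $Z_\Theta$ has (H).*

*Proof.* The point $(1,\dots,1)$ is not interior to $k\Theta$. So there is a vector $w\ne0$ with
$$\sum_j w_j\ge k\eta,\qquad\text{where }\eta=\max_{m\in\Theta}\langle w,m\rangle .$$
The pairing that omits $i$ gives $\sum_{j\ne i}w_j\le k\eta$. Hence $w_i\ge0$ for all $i$. Since $\Theta$ is full-dimensional, $\eta>0$. Apply Lemma 5 with $q=w/\eta$. ∎

## 5. Proof of Theorem A(a)

A vertex of a lattice polytope is *smooth* if its primitive edge vectors form a lattice basis. Under hypothesis (a), the polytope $\Delta$ has a smooth vertex all of whose neighbours are smooth. In particular $Q=0$. By Corollary C(1) and Lemma 3, it suffices to prove the following.

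**Proposition 7.** *Let $\Theta$ be a lattice polytope of dimension $n=2k+1\ge3$ with a smooth vertex all of whose neighbours are smooth. If $k\Theta$ is hollow, then $Z_\Theta$ has (H).*

Araujo and Monsôres [AM] classified the smooth polytopes with this hollowness property under an extra hypothesis, $\mathbb Q$-normality, which does not always hold. We need no classification.

*Proof.* Put the vertex at $0$, with edge vectors $\mathbf e_1,\dots,\mathbf e_n$. Write $i\sim j$ if $i=j$ or $\mathbf e_i+\mathbf e_j\notin\Theta$.

**The relation $\sim$.** Suppose $i\sim j$ and $i\ne j$. The face $\Theta\cap(\mathbb R\mathbf e_i+\mathbb R\mathbf e_j)$ has no lattice point with both coordinates positive. Indeed, if $\alpha\ge\beta\ge1$, then $(1,1)$ is a convex combination of $(\alpha,\beta)$, $(0,1)$ and $(0,0)$, and the case $\beta\geq\alpha$ is symmetric.

So this face is a triangle $\operatorname{conv}(0,\alpha\mathbf e_i,\beta\mathbf e_j)$. Smoothness of its vertices gives $\alpha=\beta$, and then $\alpha=\beta=1$.

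Thus $\mathbf e_i$ is a smooth vertex. It lies on the facets $m_l=0$, $l\ne i$, and on exactly one more. By smoothness, the inequality of this last facet is
$$m_i+\sum_{l\ne i}w_lm_l\le1,\qquad w_l\in\mathbb Z .$$
Here $w_l\le1$, because $\mathbf e_l\in\Theta$. The vectors $\mathbf e_l-w_l\mathbf e_i$ are primitive edge vectors at $\mathbf e_i$. Hence $\mathbf e_l+(1-w_l)\mathbf e_i\in\Theta$.

It follows that $l\sim i$ exactly when $w_l=1$. The inequality shows that any two such indices are related. So $\sim$ is an equivalence relation.

Moreover, let $B$ be a class with at least two elements. All the vertices $\mathbf e_i$, $i\in B$, have the same extra facet. So there are integers $c_l=-w_l\ge0$, $l\notin B$, such that
$$m_0:=1+\sum_{l\notin B}c_lm_l-\sum_{i\in B}m_i\ \ge0\quad\text{on }\Theta,\tag{3}$$
$$\Theta_l:=\mathbf e_l+(1+c_l)\sigma_B\ \subset\Theta\quad(l\notin B),\tag{4}$$
where $\sigma_B=\operatorname{conv}(0,\mathbf e_i:i\in B)$.

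**Case 1: all classes have at most $k$ elements.** Delete any index and list the other $2k$ class by class. Pair the $r$-th with the $(r+k)$-th. Paired indices are inequivalent, so Lemma 6 applies.

In the remaining cases some class $B$ has $a\ge k+1$ elements. Put $b=n-a\le k$ and $c=\sum_{l\notin B}c_l$.

**Case 2: $c=0$.** By (3), the equation has total degree at most $1$ in the $a$ variables indexed by $B$. Since $b<a$, Lemma 4 applies.

**Case 3: $c=1$.** Let $c_{l_0}=1$. Replace the coordinate $m_{l_0}$ by $m_0$. This is a unimodular affine change, and $\Theta$ still lies in the positive orthant.

The new coordinates are indexed by $B^+=B\cup\{0\}$ and by a set $R$ of $b-1\le k-1$ further indices. In these coordinates, (4) says that $\Theta$ contains $\mathbf e_i+\mathbf e_j$ and $\mathbf e_i+\mathbf e_l$ for all $i,j\in B^+$ and $l\in R$.

Delete any index. Pair each remaining index of $R$ with one of $B^+$, and pair the rest of $B^+$ arbitrarily. Lemma 6 applies.

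**Case 4: $c\ge2$.** Choose $l_0$ with $c_{l_0}\ge1$. Put $\nu_{l_0}=k-b+1$, and $\nu_l=1$ for the other $l\notin B$. Then $\sum\nu_l=k$, and
$$k\Theta\supset\sum_l\nu_l\Theta_l=\sum_l\nu_l\mathbf e_l+N\sigma_B,$$
where
$$N=k+c+(k-b)c_{l_0}\ge2k+2-b=a+1 .$$
So this $a$-dimensional simplex has a lattice point in its relative interior. Since $k\Theta$ is hollow, the simplex lies in a facet of $k\Theta$. Hence all the $\Theta_l$ lie in one facet of $\Theta$.

The $\Theta_l$ affinely span the hyperplane $\sum_{l\notin B}m_l=1$. So $\sum_{l\notin B}m_l\le1$ on $\Theta$. Together with (3) and (4), this gives
$$\Theta=\Big\{m\in\mathbb R^n_{\ge0}:\ m_0\ge0,\ \sum_{l\notin B}m_l\le1\Big\},$$
because the right side is the convex hull of $\sigma_B$ and the $\Theta_l$.

This polytope is smooth. At its vertex $\mathbf e_{l_0}$, the $a$ edges in $\Theta_{l_0}$ have lattice length $1+c_{l_0}\ge2$. So each forms a class by itself for the relation $\sim$ at that vertex. There are only $b\le k$ other edges, so Case 1 applies at that vertex. ∎

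## 6. Proof of Theorem A(c)

By (H3) and Corollary C(2), we may assume that $(r_i)$ is $(2)$ or $(2,2)$. The proof of that corollary shows that only $S=0$ can be exceptional, and we may assume that it is.

All Hodge classes in $V$ are then pulled back from $X/G$. This quotient is a very general complete intersection in $P/G$, with the same polytopes regarded in the lattice $\Lambda_0$. So we may assume that $Q=0$ and that $E\Delta_0$ is hollow, where $E=2k=d+s-2$.

We use the classification of Batyrev and Nill [BN]:

> Let $\Delta_0$ be a $d$-dimensional lattice polytope. If $d\Delta_0$ is hollow, then $\Delta_0$ is a unimodular simplex. If $(d-1)\Delta_0$ is hollow, then $\Delta_0$ is a Lawrence prism (a Cayley polytope of $d$ segments, possibly of length zero) or an iterated lattice pyramid over twice the standard triangle.

If $s=2$, then $P=\mathbb P^d$ and part (a) applies.

If $s=1$, then in both cases $\Delta_0$ has a lattice projection onto the standard $(d-2)$-simplex. In suitable torus coordinates, the equation of $Z$ therefore has degree at most $2$ in all but two of the variables. Apply Lemma 4 with $a=0$ and $b=2$, and then Lemma 3. ∎

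## 7. Proof of Theorem A(b)

Write $P=\mathbb P(w_0,\dots,w_d)$ with well-formed weights. Its Picard group is generated by $\mathcal O(\operatorname{lcm}(w_i))$. Let $l$ be a common multiple of the weights, and put $\mu_i=l/w_i$. Well-formedness implies that each $\mu_i$ divides the least common multiple of the others. Sections of $\mathcal O(rl)$ are spanned by the monomials $x^a$ with $\sum a_i/\mu_i=r$.

We first check that $Q=0$. Consider the kernel of the sum map
$$\bigoplus_i\tfrac1{\mu_i}\mathbb Z/\mathbb Z\to\mathbb Q/\mathbb Z .$$
It is generated by elements with two nonzero entries: work one prime at a time, and use an index at which the valuation of $\mu_i$ is largest. Such elements have representatives $(t,1-t)$, which are monomials of degree $l$. These and the $x_i^{\mu_i}$ generate all Laurent monomials of degree divisible by $l$. Hence $Q=0$ for any ample $L_i$.

### An arithmetic bound

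Join $i$ and $j$ when $\gcd(\mu_i,\mu_j)>1$, and call the connected components of this graph *blocks*. The singleton blocks are the indices with $\mu_i=1$. If $\sum a_i/\mu_i$ is an integer, so is its partial sum over each block, because the denominators are coprime.

For a block $I$, let $\kappa_I$ be the least integer of the form $\sum_{i\in I}a_i/\mu_i$ with all $a_i\ge1$. Put $\kappa=\sum_I\kappa_I$. The polytope of $\mathcal O(rl)$ is hollow exactly when $r<\kappa$.

Call $I$ *odd quadratic* if $|I|$ is odd and $\mu_i=2$ for all $i\in I$. There is at most one such block, and it has $\kappa_I=(|I|+1)/2$.

**Lemma 8.** *Let $I$ be a block with $N\ge2$ elements that is not odd quadratic. Then $\kappa_I\le N/2$. If equality holds, at most four indices of $I$ have $\mu_i\ge3$.*

*Proof.* We follow the idea of Brauer's bound for the Frobenius problem [Br]. Number the indices $1,\dots,N$. Put
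$$l_0=1,\qquad l_t=\operatorname{lcm}(\mu_1,\dots,\mu_t),\qquad g_t=\gcd(\mu_t,l_{t-1}).$$
The element $1/\mu_t$ generates the group $l_t^{-1}\mathbb Z/l_{t-1}^{-1}\mathbb Z$, which has order $\mu_t/g_t$. So we can choose successively $a_N,\dots,a_1$ with
$$1\le a_t\le\mu_t/g_t,\qquad \sum_{i\ge t}a_i/\mu_i\in l_{t-1}^{-1}\mathbb Z .$$
The total sum is an integer. Therefore
$$\kappa_I\le\frac{N+1}2-\delta,\qquad\text{where }\delta=\sum_{t\ge2}\Big(\frac12-\frac1{g_t}\Big).$$

Among the indices with $\mu_i\ge3$, define *clusters* as the connected components for the relation $\gcd(\mu_i,\mu_j)\ge3$. Every cluster has at least two members. Indeed, such a $\mu_i$ is divisible by $4$ or by an odd prime, and this number divides another $\mu_j$.

Choose the numbering so that each index after the first is joined to an earlier one. Also, on entering a cluster, exhaust it along its own edges before moving on. Then $g_t\ge2$ for $t\ge2$, and $g_t\ge3$ for every member of a cluster except its first.

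If there is a cluster, then $\delta>0$, so $\kappa_I\le N/2$. If there is none, then $N$ is even and the same bound holds.

Now suppose that at least five indices have $\mu_i\ge3$. If they form one cluster, then $\delta\ge\frac46$. Otherwise at least three indices are not first in their cluster, and they do not all lie in one cluster. Only one cluster can contain exponents divisible by $3$, so $\delta\ge\frac16+\frac16+\frac14$. In both cases $\delta>\frac12$, and so $\kappa_I<N/2$. ∎

### Hypersurfaces

Let $s=1$, and take $l$ to be the degree of $X$. We may assume that $V$ has a nonzero Hodge class. By Corollary C(1),
$$\kappa\ge p+1=(d+1)/2 .$$

By Steenbrink's description of $V$ through the Jacobian ring [St], $\dim V$ is the number of integer vectors $a$ with $0<a_i<\mu_i$ and $\sum a_i/\mu_i\in\mathbb Z$. Since $V\ne0$, there is no singleton block and no odd quadratic block. Lemma 8 now forces $\kappa_I=|I|/2$ for every block.

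Each monomial of degree $l$ involves only one block, so $f=\sum_If_I$. Let $X_I=\{f_I=0\}$ in the weighted projective space of the block $I$. Let $Z_I$ be its intersection with the torus $T_I$. We claim that $h_*(Z_I)$ is spanned by algebraic classes.

This is clear if $|I|=2$. Otherwise, since $\kappa_I=|I|/2$, Corollary C(1) shows that all the cohomology of $X_I$ consists of Hodge classes. By (H1), the same is true of $h_*(Z_I)$. It remains to see that $Z_I$ has (H).

Set one variable equal to $1$, choosing one with $\mu_i\ge3$ if possible. This gives a finite cover of $Z_I$. Its equation has degree at most $2$ in the variables with $\mu_i=2$, and by Lemma 8 there are at most three other variables. Lemma 4 and (H2) prove the claim.

By the Künneth formula, $\prod Z_I$ has (H). Divide each $f_I$ by one of its monomials $y_I$, obtaining a function $\bar f_I$ on $T_I$. The lattice of Laurent monomials of degree divisible by $l$ is the direct sum of the corresponding lattices for the blocks. Hence $Z\times\mathbb G_m$ is an open subset of
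$$W=\Big\{\sum_Iy_I\bar f_I=0\Big\}\subset\prod_I(\mathbb A^1\times T_I).$$

Over $\prod Z_I$, and also over its complement in $\prod T_I$, the variety $W$ is a vector bundle. So $W$ and $Z\times\mathbb G_m$ have (H). Then the smooth variety $Z$ has (H): pull a Hodge class back to $Z\times\mathbb G_m$ and restrict to $Z\times\{1\}$. Lemma 3 completes the case $s=1$.

### Complete intersections

We use induction on $s$. Let $s\ge2$, $l=\operatorname{lcm}(w_i)$ and $L_i=\mathcal O(r_il)$.

Suppose that some $r_i=1$ and some $\mu_j=1$. Then the equation $f_i$ eliminates $x_j$. So $X$ is a very general complete intersection of $s-1$ ample Cartier divisors in a smaller weighted projective space, and induction applies.

Otherwise all $r_i\ge2$ or all $\mu_j\ge2$. The first case is covered by part (c). In the second, Lemma 8 gives
$$\kappa\le\frac{d+2}2=p+1+\frac s2,$$
with equality only if there is an odd quadratic block. By Corollary C(1), we may assume that $\kappa>\sum j_ir_i$ for all positive $j_i$ with sum $k=p+s-1$. These inequalities force $s=2$, $r_1=r_2=1$, and the existence of an odd quadratic block.

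Call the variables of this block $z_1,\dots,z_N$, and the others $x$. After a linear change in $z$,
$$f_1=\sum z_i^2+g_1(x),\qquad f_2=\sum\lambda_iz_i^2+g_2(x),$$
with distinct $\lambda_i$. Let $\tau_i$ be the involution of $X$ that changes the sign of $z_i$.

The exponents $\mu_j$ outside the block are odd. So the $z_i$ have odd weight $l/2$, and the other variables have even weight. Hence $\tau_1\cdots\tau_N$ is the identity. Since $N$ is odd, no nonzero class is anti-invariant under every $\tau_i$. Decomposing into simultaneous eigenspaces, we see that every Hodge class on $X$ is a sum of pullbacks of Hodge classes from the quotients $X/\tau_i$.

Eliminating $z_i^2$ identifies $X/\tau_i$ with the degree $l$ hypersurface
$$\sum_{j\ne i}(\lambda_j-\lambda_i)z_j^2+(g_2-\lambda_ig_1)(x)=0$$
in the weighted projective space without $z_i$. The quadratic form is nondegenerate, and all such forms are equivalent. The polynomial $g_2-\lambda_ig_1$ is very general, because $\lambda_i$ depends only on the coefficients of the $z$-terms. So $X/\tau_i$ is isomorphic to a very general ample Cartier hypersurface. By the case $s=1$, its Hodge classes are algebraic. This completes the proof of Theorem A. ∎

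## References

- **[AM]** C. Araujo, D. Monsôres, *On smooth lattice polytopes with small degree*, arXiv:1302.1413.
- **[Ba]** V. Batyrev, *Variations of the mixed Hodge structure of affine hypersurfaces in algebraic tori*, Duke Math. J. 69 (1993).
- **[BC]** V. Batyrev, D. Cox, *On the Hodge structure of projective hypersurfaces in toric varieties*, Duke Math. J. 75 (1994).
- **[BN]** V. Batyrev, B. Nill, *Multiples of lattice polytopes without interior lattice points*, Moscow Math. J. 7 (2007).
- **[Br]** A. Brauer, *On a problem of partitions*, Amer. J. Math. 64 (1942).
- **[BG]** U. Bruzzo, A. Grassi, *On the Hodge conjecture for hypersurfaces in toric varieties*, arXiv:1708.04944.
- **[BM]** U. Bruzzo, W. Montoya, *On the Hodge conjecture for quasi-smooth intersections in toric varieties*, arXiv:2102.01050.
- **[CDK]** E. Cattani, P. Deligne, A. Kaplan, *On the locus of Hodge classes*, J. Amer. Math. Soc. 8 (1995).
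- **[D]** P. Deligne, *Le théorème de Noether*, SGA 7 II, Exposé XIX.
- **[F]** W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
- **[GKZ]** I. Gelfand, M. Kapranov, A. Zelevinsky, *Generalized Euler integrals and A-hypergeometric functions*, Adv. Math. 84 (1990).
- **[J]** U. Jannsen, *Mixed Motives and Algebraic K-Theory*, Lecture Notes in Math. 1400, Springer, 1990.
- **[Ma]** A. Mavlyutov, *Cohomology of complete intersections in toric varieties*, Pacific J. Math. 191 (1999).
- **[Mo]** W. Montoya, *A weak $(k,k)$-Lefschetz theorem for projective toric orbifolds*, arXiv:2302.03803.
- **[O]** OpenAI, *The rational Hodge conjecture for CM abelian varieties*, preprint, github.com/openai/math, 2026.
- **[RS]** G. V. Ravindra, V. Srinivas, *The Noether–Lefschetz theorem for the divisor class group*, J. Algebra 322 (2009).
- **[St]** J. Steenbrink, *Intersection form for quasi-homogeneous singularities*, Compositio Math. 34 (1977).
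- **[Vi]** C. Vial, *Algebraic cycles and fibrations*, Doc. Math. 18 (2013).
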